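\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmq}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}

\begin{document}

\title{Maximal singular vectors of nonnegative tensors --\\
the Perron-Frobenius theorem and the Collatz-Wielandt\\
characterization from H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Perron-Frobenius theorem of Gautier and Hein for
$\ell^{p_1,\ldots,p_m}$ singular vectors of nonnegative tensors, including its
Collatz-Wielandt formula. It consists of one perturbation of a maximizer and one
application of H\"older's inequality, and needs no fixed point theory. A separate
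section recovers the linear convergence of the associated power method.
\end{abstract}

\section{Introduction}

The norm of a nonnegative matrix is attained at nonnegative vectors, and
Perron-Frobenius theory tells when these are positive and unique. This paper deals
with the same question for tensors. Let $m\geq 2$, $1<p_1,\ldots,p_m<\infty$ and
$f\in\R^{d_1\times\ldots\times d_m}$. Following Lim \cite{Lim}, the singular vectors
of $f$ are the critical points, with $f(\x)\neq0$, of
\[
Q(\x)=\frac{|f(\x)|}{\|\x_1\|_{p_1}\cdots\|\x_m\|_{p_m}},
\qquad\text{where}\quad
f(\x)=\sum_{j_1,\ldots,j_m}f_{j_1,\ldots,j_m}\,x_{1,j_1}\cdots x_{m,j_m},
\]
and $\|f\|_{p_1,\ldots,p_m}$ is the maximum of $Q$. Write $[n]=\{1,\ldots,n\}$,
$p'=p/(p-1)$ and $\partial_{k,j}=\partial/\partial x_{k,j}$. Let $\Sp_+$ (resp.\
$\Sp_{++}$) consist of the nonnegative (resp.\ positive) $\x=(\x_1,\ldots,\x_m)$ with
$\|\x_k\|_{p_k}=1$ for all $k$. For $f\geq0$, a fixed $i\in[m]$ and $\x>0$, put
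\begin{gather*}
s_{k,j}(\x)=\Big(\sum_{l\in[d_i]}\big(\partial_{i,l}f(\x)\big)^{p_i'-1}\,
\partial_{i,l}\partial_{k,j}f(\x)\Big)^{p_k'-1}\qquad(k\neq i,\ j\in[d_k]),\\
\gamma^-(\x)=\prod_{k\neq i}\min_{j\in[d_k]}\Big(\frac{s_{k,j}(\x)}{x_{k,j}}\Big)^{p_k-1},
\qquad
\gamma^+(\x)=\prod_{k\neq i}\max_{j\in[d_k]}\Big(\frac{s_{k,j}(\x)}{x_{k,j}}\Big)^{p_k-1}.
\end{gather*}
Our goal is a simple proof of the main theorem of Gautier and Hein.

\begin{thm}[{\cite[Theorem 1]{GH}}]\label{main}
Suppose that $f\geq0$ is weakly irreducible and that $i\in[m]$ satisfies
\begin{equation}\label{hyp}
m-1\leq(p_i-1)\Big(\min_{k\neq i}p_k-(m-1)\Big).
\end{equation}
Then $Q$ attains the value $\|f\|_{p_1,\ldots,p_m}$ at exactly one point
$\x^*\in\Sp_{++}$, no other point of $\Sp_{++}$ is a singular vector, and
\[
\max_{\x\in\Sp_{++}}\gamma^-(\x)=\|f\|_{p_1,\ldots,p_m}^{p_i'(m-1)}
=\min_{\x\in\Sp_{++}}\gamma^+(\x).
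\]
If $f$ is irreducible, every nonnegative singular vector equals $\x^*$ up to the
scaling of its blocks.
\end{thm}

The key point is that the ratios in $\gamma^\pm$ are, up to a common factor, the
ratios in Schur's test for $f$, taken after $\x_i$ has been replaced by its optimal
value. Uniqueness and the min-max formula then come from the same inequality.

The functions $s_{k,j}$ and $\gamma^\pm$ do not involve $\x_i$. The power method of
\cite{GH} iterates the map $G$ on the other blocks given by
$G_k(\x)=s_k(\x)/\|s_k(\x)\|_{p_k}$, where $s_k=(s_{k,j})_{j\in[d_k]}$. Its analysis
is not needed for Theorem \ref{main}, but can also be done briefly.

\begin{thm}[{\cite[Theorem 2]{GH}}]\label{power}
Under the assumptions of Theorem \ref{main}, omit the $i$-th block from all vectors.
Let $\x^0$ be positive with blocks of norm one, and set $\x^{t+1}=G(\x^t)$ and
$\lambda_\pm^{t+1}=\gamma^\pm(\x^t)^{1/(p_i'(m-1))}$. Then $\lambda^t_-$ is
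nondecreasing, $\lambda^t_+$ is nonincreasing, both tend to $\|f\|_{p_1,\ldots,p_m}$,
and $\x^t\to\x^*$. Moreover, for some norm $\|\cdot\|_G$ and some $0<\nu<1$, we have
$\|\x^{t+1}-\x^*\|_G\leq\nu\|\x^t-\x^*\|_G$ for all large $t$.
\end{thm}

For matrices the problem goes back to Boyd \cite{Boyd}. For tensors, Friedland,
Gaubert and Han \cite{FGH} treated $p_1,\ldots,p_m\geq m$. Their proof and the one in
\cite{GH} apply the eigenvector theorem of Gaubert and Gunawardena \cite{GG} to an
auxiliary homogeneous map. In \cite{GH} one needs, in addition, a bijection with the
critical points of a reduced quotient and a strict comparison lemma. Gautier, Tudisco
and Hein \cite{GTH2} later obtained existence, uniqueness and a related
Collatz-Wielandt formula from their theory of multi-homogeneous maps \cite{GTH1}. Xu,
Bai and Li \cite{XBL} showed that the condition of \cite{GTH2} amounts to
$\sum_k1/p_k\leq1$ in the present setting, and derived further min-max formulas from
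convex programs. None of this machinery is used below.

Our two tools have earlier sources. Nikiforov \cite[Theorem 10]{Nik} proved positivity
of maximizers by a perturbation, for symmetric tensors and a single exponent. We
perturb along a segment in the variables $x_{k,j}^{p_k}$; that such variables make the
problem concave was shown for one sphere by Baratchart, Berthod and Pottier \cite{BBP}.
The inequality of Lemma \ref{schur} is a multilinear Schur test
\cite[Theorem 273]{HLP}, \cite{GT}. The closest use of it that we know is the
normal labeling method of Liu and Lu \cite{LL1,LL2} for hypergraphs, with one or two
exponents. What we add is the reduction of all of Theorem \ref{main} to these two
steps, in particular through identity \eqref{key}.

The paper is arranged as follows. Section \ref{not} fixes notation. Section \ref{pos}
shows that maximizers are positive, and Section \ref{cw} completes the proof of
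Theorem \ref{main}. Section \ref{comp} is devoted to Theorem \ref{power}.

\section{Notations and the singular vector equation}\label{not}

Let $f\geq0$. The \emph{vertices} are the elements of $V=V_1\cup\ldots\cup V_m$, where
$V_k=\{k\}\times[d_k]$, and $p_v=p_k$ for $v\in V_k$. Each positive entry of $f$
defines an \emph{edge} $e=\{e_1,\ldots,e_m\}$ with $e_k\in V_k$. We denote that entry
by $f_e$, so that $f(\x)=\sum_ef_e\x^e$ with $\x^e=\prod_{v\in e}x_v$.

\begin{defi}[\cite{FGH}]
The tensor $f$ is \emph{weakly irreducible} if its edges connect $V$, that is, for
every $\emptyset\neq Z\subsetneq V$ some edge meets both $Z$ and $V\setminus Z$. It is
\emph{irreducible} if every nonempty $Z\subset V$ which contains no whole block $V_k$
meets some edge in exactly one vertex.
\end{defi}

The wording in \cite{FGH,GH} imposes the last condition on all nonempty proper subsets,
so tensors that are irreducible in that sense are covered.

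From now on $f$ is weakly irreducible and \eqref{hyp} holds. Every vertex lies in an
edge, so $f(\x)>0$ and $\partial_vf(\x)>0$ for $\x>0$. Abbreviate
\[
\lambda=\|f\|_{p_1,\ldots,p_m},\qquad q=p_i',\qquad \kappa=(m-1)q.
\]
Condition \eqref{hyp} rearranges to $\kappa\leq p_k$ for all $k\neq i$. Hence
\begin{equation}\label{sum}
\sum_{k=1}^m\frac1{p_k}\leq\frac1{p_i}+\frac{m-1}{\kappa}=1.
\end{equation}
Since $|f(\x)|\leq f(|\x|)$, the number $\lambda$ is the maximum of $f$ on the compact
set $\Sp_+$. Differentiating $\log Q$ shows that $\x\in\Sp_+$ with $f(\x)>0$ is a
singular vector if and only if
\begin{equation}\label{sing}
\partial_vf(\x)=f(\x)\,x_v^{p_v-1}\qquad\forall v\in V.
\end{equation}

\section{Positivity of maximal singular vectors}\label{pos}

\begin{lem}\label{positive}
If $\x\in\Sp_+$ and $f(\x)=\lambda$, then $\x>0$.
\end{lem}

\begin{proof}
Suppose that $Z=\{v\mid x_v=0\}$ is nonempty, and take an edge $a$ meeting both $Z$
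and $V\setminus Z$. By \eqref{sum}, $\beta=\sum_{v\in a\cap Z}1/p_v<1$. For
$0<\varepsilon\leq1/2$ define $\y\in\Sp_{++}$ by
\[
y_v^{p_k}=(1-\varepsilon)\,x_v^{p_k}+\varepsilon/d_k\qquad(v\in V_k).
\]
Again by \eqref{sum}, $\y^e\geq(1-\varepsilon)\x^e$ for every edge $e$. For the edge
$a$ we have $\x^a=0$ and $f_a\y^a\geq c\,\varepsilon^\beta$, with $c>0$ independent of
$\varepsilon$. Thus
$\lambda\geq f(\y)\geq(1-\varepsilon)\lambda+c\,\varepsilon^\beta$, which is false for
small $\varepsilon$.
\end{proof}

\section{Collatz-Wielandt ratios and proof of the main theorem}\label{cw}

For $\x\in\Sp_{++}$ let
\[
r_v(\x)=\frac{\partial_vf(\x)}{f(\x)\,x_v^{p_v-1}},\qquad
R_k^-(\x)=\min_{v\in V_k}r_v(\x),\qquad R_k^+(\x)=\max_{v\in V_k}r_v(\x).
\]
By \eqref{sing}, $\x$ is singular exactly when all $r_v(\x)$ equal $1$. Linearity of
$f$ in $\x_k$ gives $\sum_{v\in V_k}r_v(\x)x_v^{p_k}=1$, and therefore
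$R_k^-(\x)\leq1\leq R_k^+(\x)$.

\begin{lem}\label{schur}
For $\x,\y\in\Sp_{++}$ we have
$f(\y)\leq f(\x)\prod_{k=1}^mR_k^+(\x)^{1/p_k}$. If $\x$ is singular and $\y\neq\x$,
then $f(\y)<f(\x)$.
\end{lem}

\begin{proof}
The positive weights $w_e=f_e\x^e/f(\x)$ sum to $1$, and
$\sum_{e\ni v}w_e=r_v(\x)x_v^{p_v}$. Put $\tau_v=(y_v/x_v)^{p_v}$. By \eqref{sum},
H\"older's inequality applies with respect to $w$ and gives
\begin{equation}\label{holder}
\frac{f(\y)}{f(\x)}=\sum_ew_e\prod_k\tau_{e_k}^{1/p_k}
\leq\prod_k\Big(\sum_ew_e\tau_{e_k}\Big)^{1/p_k}
=\prod_k\Big(\sum_{v\in V_k}r_v(\x)\,y_v^{p_k}\Big)^{1/p_k}
\leq\prod_kR_k^+(\x)^{1/p_k}.
\end{equation}
If $\x$ is singular, each sum in parentheses is $1$, so $f(\y)\leq f(\x)$. Equality in
H\"older's inequality forces the $m$ functions $e\mapsto\tau_{e_k}$ to be proportional,
and hence equal, since each has mean $1$. Then $\tau$ is constant on every edge, thus
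on $V$ by connectedness. The constant is $1$, that is, $\y=\x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\x^*$ maximize $f$ on $\Sp_+$. It is positive by Lemma \ref{positive}, and it is
singular because it maximizes $Q$. By Lemma \ref{schur}, any singular vector in
$\Sp_{++}$ is the only maximizer of $f$ on $\Sp_{++}$. This proves the existence and
uniqueness statements.

Let $f$ be irreducible and let $\x\in\Sp_+$ be singular. If the zero set of $\x$ were
nonempty, some edge would meet it in a single vertex $v$. Then
$\partial_vf(\x)>0=x_v$, contrary to \eqref{sing}. So $\x>0$ and $\x=\x^*$.

For the min-max formula, fix $\x\in\Sp_{++}$ and define
\[
\mu=\Big(\sum_{u\in V_i}\big(\partial_uf(\x)\big)^q\Big)^{1/q},\qquad
z_u=\big(\partial_uf(\x)/\mu\big)^{q-1}\quad(u\in V_i),\qquad
\z_k=\x_k\quad(k\neq i).
\]
Then $\z\in\Sp_{++}$, and $\partial_uf(\z)=\partial_uf(\x)=\mu z_u^{p_i-1}$ for
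$u\in V_i$. Hence $f(\z)=\mu$ and $R_i^+(\z)=1$. For $v\notin V_i$, linearity in the
$i$-th block gives $s_v(\x)^{p_v-1}=\mu^{q-1}\partial_vf(\z)$, that is,
\begin{equation}\label{key}
\big(s_v(\x)/x_v\big)^{p_v-1}=\mu^q\,r_v(\z).
\end{equation}
Consequently $\gamma^\pm(\x)=\mu^\kappa\prod_{k\neq i}R_k^\pm(\z)$. Lemma \ref{schur}
for the pair $\z,\x^*$, together with $R_k^-\leq1\leq R_k^+$ and $\kappa\leq p_k$ for
$k\neq i$, now yields
\begin{equation}\label{chain}
\gamma^-(\x)\ \leq\ \mu^\kappa\ \leq\ \lambda^\kappa\ \leq\
\mu^\kappa\prod_{k\neq i}R_k^+(\z)^{\kappa/p_k}\ \leq\ \gamma^+(\x).
\end{equation}
For $\x=\x^*$, Equation \eqref{sing} gives $\mu=\lambda$ and $\z=\x^*$, so equality
holds throughout.
\end{proof}

\begin{rmq}
The case of equality, also determined in \cite{GH}, can be read off from \eqref{chain}.
If $\gamma^-(\x)=\lambda^\kappa$, then $f(\z)=\lambda$. If
$\gamma^+(\x)=\lambda^\kappa$, the last step of \eqref{holder} is an equality for the
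pair $\z,\x^*$, so $r_v(\z)$ is constant on each block and $\z$ is singular. In both
cases $\z=\x^*$, that is, $\x_k=\x_k^*$ for all $k\neq i$. Note also that existence and
uniqueness used \eqref{hyp} only through \eqref{sum}, so they hold in the whole range
of exponents found in \cite{GTH2}.
\end{rmq}

\section{Computation of the maximal singular vector}\label{comp}

Here vectors are indexed by $U=V\setminus V_i$, products run over the blocks other than
$i$, and $n=|U|$. The monotonicity argument below is that of \cite{GH}. Convergence is
deduced from primitivity of the Jacobian, as in \cite{Nus,FGH,GTH1}, and the estimate
we use is Doeblin's classical one for Markov chains. For $v\in U$ and $\x>0$ put
\begin{equation}\label{g}
g_v(\x)=s_v(\x)^{p_v-1}
=\sum_{e\ni v}f_e\,\big(\partial_{e_i}f(\x)\big)^{q-1}\prod_{u\in e\setminus\{v,e_i\}}x_u.
\end{equation}
This function is positive, smooth and nondecreasing in each variable. If each block
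$\x_l$ is multiplied by $c_l>0$, then $g_v$, for $v\in V_k$, is multiplied by
$c_k^{-1}\prod_lc_l^q$.

\begin{proof}[Proof of Theorem \ref{power}]
\emph{Monotonicity.} Let $\x=\x^t$ and $\y=G(\x)$. Then $g_v(\x)=N_ky_v^{p_k-1}$ on
$V_k$ for some $N_k>0$. With $c_k=\min_{v\in V_k}y_v/x_v\leq1$ we have
$\y_k\geq c_k\x_k$, so $g_v(\y)\geq c_k^{-1}(\prod_lc_l^q)\,g_v(\x)$. Hence
\[
\gamma^-(\y)\geq\prod_kN_kc_k^{\kappa-1}\geq\prod_kN_kc_k^{p_k-1}=\gamma^-(\x).
\]
Taking maxima instead of minima reverses the inequalities and gives
$\gamma^+(\y)\leq\gamma^+(\x)$.

\emph{Convergence.} Let $H(\xi)=\log s(\exp\xi)$ on $\R^U$, with $\log$ and $\exp$
taken entrywise. Let $W\subset\R^U$ be the space of vectors that are constant on each
block, and give $X=\R^U/W$ the quotient norm of $\|\cdot\|_\infty$. By the scaling
rule, $H$ induces a smooth map $\bar H$ on $X$. Moreover, every Jacobian $DH(\xi)$ is
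nonnegative, preserves $W$, and has row sums $(\kappa-1)/(p_v-1)\leq1$. Thus $\bar H$
is nonexpansive.

By \eqref{g}, $DH(\xi)_{vu}>0$ whenever there are edges $e\ni v$ and $e'\ni u$ with
$e_i=e'_i$. This relation is reflexive and symmetric, and it connects $U$ because the
edges connect $V$. Therefore $P=D(H^n)(\xi)$, a product of $n$ Jacobians, has a
smallest entry $\delta>0$. Let $J$ be the matrix of ones, whose range lies in $W$. Then
$P$ acts on $X$ as $P-\delta J$ does, and the latter matrix is nonnegative with row sums
at most $1-n\delta$. So $\|D(\bar H^n)\|<1$ at every point of $X$.

Let $\phi(\x)=\log\x+W$, and let $\pi$ send $\xi+W$ to the blockwise normalization of
$\exp\xi$. Both maps are smooth, and $G^t=\pi\circ\bar H^t\circ\phi$ for $t\geq1$. By
\eqref{key}, $G(\x^*)=\x^*$ and $\bar H$ fixes $\phi(\x^*)$. Every closed ball centred
at $\phi(\x^*)$ is convex, compact and invariant under $\bar H$, so $\bar H^n$ is a
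strict contraction on it. Hence $\x^t\to\x^*$, and $\lambda^t_\pm\to\lambda$ by
continuity of $\gamma^\pm$.

\emph{Rate.} Let $M=DG(\x^*)$. The chain rule gives
$M^t=D\pi\,(D\bar H)^t\,D\phi$, with derivatives taken at $\x^*$ and $\phi(\x^*)$, so
$M^t\to0$ geometrically. Then $\|h\|_G=\sum_{t\geq0}\|M^th\|_\infty$ is a norm, and
$\|Mh\|_G=\|h\|_G-\|h\|_\infty\leq\nu_0\|h\|_G$ for some $0<\nu_0<1$. As
$\x^{t+1}-\x^*=M(\x^t-\x^*)+o(\|\x^t-\x^*\|_G)$, any $\nu\in(\nu_0,1)$ has the required
property.
\end{proof}

\end{document}
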